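\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\sD}{\mathscr D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Uniform KPZ formula and multiple points\\ for complex Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
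The indefinite integral of a complex Gaussian multiplicative chaos on the line is a random planar curve. In the whole subcritical phase we determine the Hausdorff dimension of the images of all sets simultaneously, and we deduce a KPZ formula. We also study the multiple points of the curve, and we prove that complex chaos has a smooth density in every dimension.
\end{abstract}

\section{Introduction}

The Knizhnik--Polyakov--Zamolodchikov (KPZ) formula \cite{KPZ} predicts how the size of a set changes when Euclidean geometry is replaced by a random geometry. Rigorous versions were obtained by Duplantier and Sheffield \cite{DS} for the Liouville measure, by Benjamini and Schramm \cite{BS} for Mandelbrot cascades, and by Rhodes and Vargas \cite{RV11,RV14} for continuous multiplicative chaos.

On the line the result reads as follows. Let $\mu$ be a Gaussian multiplicative chaos \cite{Kah} of parameter $a\in[0,\sqrt2)$ on $[0,1]$, built from a field whose covariance is $-\ln|x-y|$ plus a continuous function. Let $\dim_H^\mu$ be the Hausdorff dimension for the metric $\mu([x,y])$. If $K$ is a fixed compact set of dimension $\xi_0$, then almost surely $\xi=\dim_H^\mu K$ is the solution in $[0,1]$ of
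\begin{equation}\label{kpzreal}
\xi_0=\xi+\frac{a^2}{2}\,\xi(1-\xi).
\end{equation}
Equivalently, $\xi$ is the dimension of the image of $K$ under the increasing function $t\mapsto\mu([0,t])$.

Jin \cite{J12} studied what becomes of \eqref{kpzreal} when the weights may change sign. He replaced the increasing function by a planar curve built from the signed cascades of \cite{BJM}, and computed the dimension of the image of a fixed Borel set. In his first log-normal example the answer is
\begin{equation}\label{kpzjin}
\xi_0=h\,\xi+\frac{a^2}{2}\,\xi(1-\xi),
\end{equation}
where $h\le1$ measures the cancellations and $\xi$ may exceed $1$. Later \cite{J14} he obtained a formula valid for all sets at once, for monofractal cascades whose two coordinates have the same exponent. The lower bound in \cite{J12} requires the increments of the curve to have a bounded density. This is proved, following Liu \cite{Liu}, from a functional equation that exists only on a tree.

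The continuous object modelled by these cascades is complex Gaussian multiplicative chaos. Its construction and regularity are well studied \cite{LRV,JSV,Lac,JSW}, and there is recent work on its Fourier dimension \cite{Guo}. Much less is known about the probability that it takes a value in a small disc, since there is neither a functional equation nor monotonicity. For a purely imaginary parameter, Aru, Jego and Junnila \cite{AJJ} proved the existence of a smooth density by Malliavin calculus, and suggested that such results should extend to complex chaos. To our knowledge this extension has remained open, and no KPZ formula is known for the curve.

In this paper we obtain both, throughout the subcritical phase. The dimension formula holds for all sets simultaneously, including sets that depend on the field. It is thus an analogue, for a multifractal curve, of Kaufman's dimension doubling theorem for planar Brownian motion \cite{Kau}. We first define the model.

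\subsection*{Complex Gaussian multiplicative chaos}

Let $d\ge1$. Let $\phi\ge0$ be a smooth radial function on $\R^d$, supported in the ball of radius $1/2$, with $\int\phi^2=1$. Fix $\lambda\in(0,\infty]$ and put $\chi(u)=(1-e^{-\lambda u})^{1/2}$, with $\chi\equiv1$ if $\lambda=\infty$. Given two independent white noises $\mathcal W_1,\mathcal W_2$ on $\R^d\times(0,\infty)$, define
\[
X^l_n(x)=\int_{\R^d\times(0,n\ln2]}e^{ud/2}\phi\big(e^u(x-y)\big)\chi(u)\,\mathcal W_l(dy,du),\qquad l=1,2.
\]
These smooth fields have variance $n\ln2+O(1)$. They approximate an almost $\star$-scale invariant log-correlated field, which is $\star$-scale invariant when $\lambda=\infty$. For $\gamma_1,\gamma_2\in\C$ let
\[
Z_n=\gamma_1X^1_n+\gamma_2X^2_n,\qquad \cE_n=\exp\big(Z_n-\tfrac12\E Z_n^2\big),\qquad M_n(g)=\int g(x)\cE_n(x)\,dx .
\]
Define $\alpha,\beta\ge0$ by $\alpha^2=\sum_l(\re\gamma_l)^2$ and $\beta^2=\sum_l(\im\gamma_l)^2$. The two usual models are $Z=(\alpha+i\beta)X^1$ and $Z=i\beta X^1+\alpha X^2$. Put
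\[
\zeta(s)=\Big(d+\frac{\alpha^2-\beta^2}{2}\Big)s-\frac{\alpha^2}{2}s^2 .
\]
We assume throughout:
\begin{itemize}
\item[(A0)] $\beta>0$, say $\gamma_1\notin\R$;
\item[(A1)] $\zeta(q)>d$ for some $q\in(1,2]$.
\end{itemize}
Condition (A1) describes the whole open subcritical phase: either $\alpha^2+\beta^2<d$, or $\alpha>\sqrt{d/2}$ and $\alpha+\beta<\sqrt{2d}$. Under (A1), $M_n(g)$ converges to a limit $M(g)$ for every bounded measurable $g$ with compact support (Lemma \ref{moments}).

We test the chaos against functions $f=f_0e^{\Xi}$. Here $f_0$ is deterministic, continuous and compactly supported. The field $\Xi$ is a complex Gaussian element of some H\"older space $C^\theta$, independent of the noises, and possibly zero.

The factor $e^\Xi$ makes the setting general. Consider a field with covariance $-\ln|x-y|+g(x,y)$, where $g\in H^{d+\epsilon}_{\rm loc}$, and with injective covariance operator. By \cite[Section 4]{AJJ}, on each relatively compact subdomain it is the sum of a field as above and an independent H\"older continuous Gaussian field. Its complex chaos, tested against $f_0$, is therefore of the form $M(f)$.

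Since $\zeta$ is concave and $\zeta(1)=d-\beta^2/2$, there is a unique $p\in(1,q)$ with
\[
\zeta(p)=d .
\]
Let $\mu$ be the real chaos of parameter $p\alpha$ defined by $\re Z$, that is, the limit of
\[
\mu_n(dx)=\cR_n(x)\,dx,\qquad \cR_n=\exp\big(p\re Z_n-\tfrac12p^2\,\E(\re Z_n)^2\big).
\]
The function that plays the role of $\zeta$ for $\mu$ is $s\mapsto\zeta(ps)$. Hence $\mu$ satisfies (A1) with exponent $q/p$. When $d=1$ and $f_0$ does not vanish on $[0,1]$, the curve we study is
\[
F:t\in[0,1]\mapsto M(f\one_{[0,t]})\in\C .
\]

\subsection*{Main results}

\begin{theorem}\label{uniform}
Let $d=1$. Almost surely,
\[
\dim_HF(K)=p\cdot\dim_H^\mu K\qquad\text{for all }K\subset[0,1].
\]
The same holds for the packing dimension and for the upper and lower box dimensions.
\end{theorem}

\begin{corollary}\label{kpz}
Let $K\subset[0,1]$ be a Borel set with $\dim_HK=\xi_0$. Almost surely $\dim_HF(K)$ is the solution $\xi\in[0,p]$ of
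\begin{equation}\label{kpznew}
\xi_0=\Big(1-\frac{\beta^2}{2}\Big)\xi+\frac{\alpha^2}{2}\,\xi(1-\xi).
\end{equation}
In particular the curve has dimension $p\in(1,2)$.
\end{corollary}

For $k\ge2$, let $\mathcal M_k$ be the set of points with at least $k$ preimages under $F$, and put
\[
s_k=2-k(2-p).
\]

\begin{theorem}\label{multiple}
Let $d=1$ and $k\ge2$.
\begin{itemize}
\item[(i)] If $s_k<0$, then almost surely $\mathcal M_k=\emptyset$.
\item[(ii)] If $s_k\ge0$, then almost surely $\dim_H\mathcal M_k\le s_k$. For each $s\in(0,s_k)$, one has $\dim_H\mathcal M_k\ge s$ with positive probability.
\item[(iii)] If $s_k>0$, $\lambda=\infty$ and $f\equiv1$ on $[0,1]$, then almost surely $\dim_H\mathcal M_k=s_k$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{density}
Let $d\ge1$ and $f_0\not\equiv0$. Then $M(f)$ has a $C^\infty$ density on $\C$, which is bounded together with each of its derivatives. In particular $\sup_z\E|M(f)-z|^{-s}<\infty$ for $0<s<2$.
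\end{theorem}

Two examples illustrate these statements.

\begin{example}
For imaginary chaos, $\alpha=0$ and $0<\beta<1$, the measure $\mu$ is Lebesgue measure. Almost surely,
\[
\dim_HF(K)=\frac{\dim_HK}{1-\beta^2/2}\qquad\text{for all }K\subset[0,1].
\]
In the $\star$-scale invariant case the curve has points of multiplicity $k$ when $\beta^2>(k-2)/(k-1)$, and has none when $\beta^2<(k-2)/(k-1)$. So double points always occur, triple points appear at $\beta^2=1/2$, and the further thresholds accumulate at the boundary $\beta=1$ of the phase.
\end{example}

\begin{example}
For general $(\alpha,\beta)$, formula \eqref{kpznew} is \eqref{kpzjin} with $a=\alpha$ and $h=1-\beta^2/2$. Under this change of parameters, (A1) becomes the admissible region in \cite[Example 1]{J12}. Thus that example gives the correct formula for the continuous model. When $\alpha>0$ the curve is multifractal, and Theorem \ref{uniform} also applies to sets such as the thick points of the field, to which Corollary \ref{kpz} does not apply.
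\end{example}

\begin{remark}
The three theorems rest on one estimate, Lemma \ref{key}. We single out many Gaussian coordinates of the noise, each of which turns a small part of the chaos along an approximate logarithmic spiral or circle. Given all the other coordinates, the chaos is a sum of independent terms. Many of these terms satisfy Cram\'er's condition, and this replaces the functional equation of the cascade.
\end{remark}

\begin{remark}
Several ideas come from earlier work. The time change by a positive chaos was introduced for cascades by Barral, Jin and Mandelbrot \cite{BJM}. The passage from a covering bound to a uniform dimension theorem is Kaufman's \cite{Kau}. Proposition \ref{lnd} plays the role that local nondeterminism plays for Gaussian processes \cite{Ber,MP}. The slicing argument in Section \ref{multlower} is standard \cite{Mat}. Lemma \ref{support} is related to the positivity of the density of imaginary chaos \cite{AJJ2}.
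\end{remark}

\begin{remark}
We do not decide whether $\mathcal M_k$ is empty when $s_k=0$, and we do not treat the boundary of the phase (A1).
\end{remark}

The proofs are given in Sections 2--4. The rest of this section collects the tools they share.

\subsection*{Notation}

Let $\sD_n$ be the set of closed dyadic cubes of side $2^{-n}$; we call $n$ their level. Let $\cF_n$ be generated by the noises on $\{u\le n\ln2\}$. For a cube $J$, let $\cO_J$ be generated by the $Z_n(x)$ with $n\ge0$ and $x$ outside the interior of $J$. Until Section 4 we condition on $\Xi$, so that $f$ is deterministic. For $\omega,z\in\C$ we write $\omega\cdot z=\re(\bar\omega z)$.

The letter $N$ denotes a large integer. A quantity is \emph{negligible} if it is $O(2^{-BN})$ for every $B$, uniformly in the cubes, points and frequencies involved. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. The constants $c,C>0$ never depend on $N$.

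The \emph{size} of $J\in\sD_n$ is the $\cF_n$-measurable variable
\[
w(J)=\mu_n(J)^{1/p}.
\]
Because $\zeta(p)=d$, the ratio of $(2^{-nd}|\cE_n|)^p$ to $2^{-nd}\cR_n$ is deterministic and bounded away from $0$ and $\infty$. With H\"older's inequality this gives
\begin{equation}\label{size}
c\int_J|\cE_n|\le w(J)\le C\,2^{-nd}\sup_J|\cE_n| .
\end{equation}

\subsection*{Independence and regularity}

The fields $Z_j-Z_n$, $j\ge n$, are independent of $\cF_n$. Their restrictions to sets at mutual distance at least $2^{-n}$ are independent.

After rescaling a cube of level $n$ to unit size, the derivatives of positive order of $Z_n$ have variances bounded in $n$. By the Sobolev embedding and Gaussian concentration, the supremum of $2^{-n}|\nabla Z_n|$ on that cube has Gaussian tails, uniformly in $n$. The same is true for $2^{-n}|\nabla(Z_n-Z_m)|$ with $m\le n$.

Now fix $\delta,\Lambda>0$, and let $J\in\sD_n$ and $n\le n'\le n+\Lambda\log_2N+1$. The variance of $Z_{n'}-Z_n$ is $O(\ln N)$. A union bound over the subcubes of $J$ of level $n'$ shows that w.o.p.
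\begin{equation}\label{reg}
\sup_J|\nabla Z_{n'}|\le N2^{n'}\qquad\text{and}\qquad\sup_{x,y\in J}|Z_{n'}(x)-Z_n(y)|\le\delta N .
\end{equation}

\subsection*{Moments control}

The following estimates are of a standard kind. When $d=1$, write $F_n(t)=M_n(f\one_{[0,t]})$.

\begin{lemma}\label{moments}
\textup{(i)} Let $g$ be a bounded $\cF_n$-measurable function supported in a cube of level $n$. Then $M_j(g)$ converges almost surely, $\E(M(g)\mid\cF_n)=M_n(g)$, and
\[
\E\Big(\sup_{j\ge n}|M_j(g)|^q\Bigm|\cF_n\Big)\le C\,2^{-nd(q-1)}\int|g\cE_n|^q .
\]
\textup{(ii)} Let $d=1$. There is $c_0>0$ such that, almost surely, for all large $n$,
\[
\sup_{[0,1]}|F-F_n|\le2^{-c_0n}\qquad\text{and}\qquad\max_{J\in\sD_n,\,J\subset[0,1]}\int_J|f\cE_n|\le2^{-c_0n}.
\]
Both statements also hold for $\mu$, with $\cR_n$, $q/p$ and $1$ in place of $\cE_n$, $q$ and $f$.
\end{lemma}

\begin{proof}
Write $M_{j+1}(g)-M_j(g)=\sum_{I\in\sD_j}\int_Ig(\cE_{j+1}-\cE_j)$. Given $\cF_j$, the terms are centered and split into $2^d$ families of independent variables. We have $\E|\cE_j/\cE_n|^q\le C2^{(j-n)(qd-\zeta(q))}$. The von Bahr--Esseen and H\"older inequalities therefore give
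\[
\E\big(|M_{j+1}(g)-M_j(g)|^q\bigm|\cF_n\big)\le C\,2^{-(j-n)(\zeta(q)-d)}\,2^{-nd(q-1)}\int|g\cE_n|^q .
\]
Summing the $q$th roots over $j$ proves (i).

For (ii), apply Doob's inequality to the partial sums of each of the two families. This bounds the $q$th moment of the maximum of $|F_{j+1}-F_j|$ on $2^{-j}\mathbb Z\cap[0,1]$ by $C2^{-j(\zeta(q)-1)}$. The same bound holds for the expectation of $\sum_I(\int_I|\cE_j|+|\cE_{j+1}|)^q$, which controls the behaviour between grid points. We conclude by the Borel--Cantelli lemma. Only (A1) was used, so the proof applies to $\mu$.
\end{proof}

In particular $F$ is H\"older continuous and $\mu$ has no atoms. We shall also use the Paley--Zygmund inequality: if $r>1$, $|\E Y|\ge a$ and $\|Y\|_r\le b$, then $\Pp(|Y|\ge a/2)\ge(a/2b)^{r/(r-1)}$.

\section{Proof of Theorem \ref{uniform}}

Let $d=1$, except in Lemma \ref{key} and its proof. Fix $\delta\in(0,1/8)$ and an integer $A\ge4/c_0$, and put $L=AN$. The intervals of $\sD_L$ contained in $[0,1]$ are called \emph{cells}. An interval $G$ that is a union of cells is \emph{$\tau$-light} if $w(J)\le\tau$ for every dyadic $J\subset G$ of level at most $L$. The empty set is $\tau$-light.

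\subsection{Upper bound estimate}

Light intervals carry little mass and produce small increments. Let
\[
V(\tau)=\max_G\mu_L(G),\qquad V'(\tau)=\max_G|M_L(f\one_G)|,
\]
where the maxima are over all $\tau$-light intervals $G$.

\begin{lemma}\label{light}
For each $r\ge2$ there is $C$ such that, for all $N$ and $\tau>0$,
\[
\|V(\tau)\|_r\le C2^{\delta N}\tau^p\qquad\text{and}\qquad\|V'(\tau)\|_r\le C2^{\delta N}\tau .
\]
\end{lemma}

\begin{proof}
Fix a dyadic interval $I$ of level $m\le L$. For $m\le n\le L$, let $\mathscr T_n$ be the set of $J\in\sD_n$, $J\subset I$, such that $w(J')\le\tau$ for all dyadic $J'$ with $J\subset J'\subset I$. This set is $\cF_n$-measurable. Define
\[
S_n=\sum_{J\in\mathscr T_n}\mu_n(J),\qquad D_n=\sum_{J\in\mathscr T_n}(\mu_{n+1}-\mu_n)(J),\qquad D'_n=\sum_{J\in\mathscr T_n}(M_{n+1}-M_n)(f\one_J).
\]
Then $S_m\le\tau^p$ and $S_{n+1}\le S_n+D_n$.

Given $\cF_n$, the terms of $D_n$ and of $D'_n$ are centered and split into two independent families each, in the sense that the terms within a family are independent. By Minkowski's inequality and \eqref{size}, their conditional $L^r$ norms are at most $Cw(J)^p$ and $Cw(J)$ respectively. Moreover
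\[
\sum_{J\in\mathscr T_n}w(J)^{2p}\le\tau^pS_n,\qquad\sum_{J\in\mathscr T_n}w(J)^2\le\tau^{2-p}S_n .
\]
The Marcinkiewicz--Zygmund inequality gives
\[
\|D_n\|_r\le C(\tau^p\|S_n\|_r)^{1/2},\qquad\|D'_n\|_r\le C(\tau^{2-p}\|S_n\|_r)^{1/2}.
\]
By induction, $\|S_n\|_r\le C(n+1)^2\tau^p$, and hence $\|D'_n\|_r\le C(n+1)\tau$.

If $I$ is $\tau$-light, then $\mu_L(I)=S_L$ and $|M_L(f\one_I)|\le C\tau+\sum_{m\le n<L}|D'_n|$. There are fewer than $2^{L+1}$ intervals $I$, and each light interval is a union of at most $2L$ light dyadic intervals. So the two norms in the lemma are at most $CL^32^{L/r}\tau^p$ and $CL^32^{L/r}\tau$. This proves the lemma for large $r$, and hence for all $r$.
\end{proof}

\begin{lemma}\label{mass}
For each dyadic interval $J$, w.o.p.\ $\mu(J)\ge2^{-\delta N}w(J)^p$.
\end{lemma}

\begin{proof}
Let $J$ have level $n$ and put $n'=n+\lceil4\log_2N\rceil$. Take every second subinterval $J'$ of level $n'$. There are at least $N^4/2$ of them, and the variables $\int_{J'}\cR_{n'}^{-1}\,d\mu$ are independent. By Lemma \ref{moments}(i) and the Paley--Zygmund inequality, each exceeds $|J'|/2$ with probability at least $c$. So w.o.p.\ at least one does. By \eqref{reg}, w.o.p.\ $\inf_J\cR_{n'}\ge2^{-\delta N/2}\sup_J\cR_n$. Together these give $\mu(J)\ge cN^{-4}2^{-\delta N/2}\mu_n(J)$.
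\end{proof}

In particular $\mu$ has full support in $[0,1]$. By the Borel--Cantelli lemma, almost surely for all large $N$, the inequality of Lemma \ref{mass} holds for all $J$ of level at most $L$, and $V'(2^{(\delta-1)N})\le2^{(3\delta-1)N}$.

Suppose now that $\mu([s,t])\le2^{-pN}$. The union of the cells contained in $[s,t]$ is then $2^{(\delta-1)N}$-light. By Lemma \ref{moments}(ii),
\[
|F(t)-F(s)|\le2^{(3\delta-1)N}+4\cdot2^{-c_0L}.
\]
Since $\delta$ is arbitrary, almost surely
\begin{equation}\label{holder}
\sup_{s<t}\frac{|F(t)-F(s)|}{\mu([s,t])^{\eta}}<\infty\qquad\text{for every }\eta<1/p .
\end{equation}
This gives the upper bound in Theorem \ref{uniform}, for all sets and for all four dimensions.

\subsection{Lower bound estimate}\label{lower}

Let $\mathcal T=2^{-L}\mathbb Z\cap[0,1)$, and give $t\in\mathcal T$ the mass
\[
m(t)=\min\big\{\mu_L([t,t+2^{-L}]),\,4^{-N}\big\}.
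\]
By Lemma \ref{moments}(ii), almost surely the truncation has no effect for large $N$. For $t\le t'$ in $\mathcal T$, put $G(t,t')=[t+2^{-L},t']$ if $t'>t+2^{-L}$, and $G(t,t')=\emptyset$ otherwise. For $\omega\in\C\setminus\{0\}$ put
\[
\tau(\omega)=2^{\delta N}/|\omega|,\qquad\Theta(t,t',\omega)=\one\{G(t,t')\text{ is }\tau(\omega)\text{-light}\}.
\]
The next proposition says that an increment can contribute at frequency $\omega$ only if it is taken over a $\tau(\omega)$-light interval.

\begin{proposition}\label{lnd}
Fix $k\ge1$. Let $t_1\le t_1'\le t_2\le\dots\le t_k\le t_k'$ be points of $\mathcal T$, and let $\Pi$ be a product of factors $m(t)$ with $t$ among these points. For all nonzero $\omega_1,\dots,\omega_k\in\C$,
\[
\Big|\E\Big(\Pi\prod_{j=1}^ke^{i\omega_j\cdot(F(t_j')-F(t_j))}\Big)\Big|\le\E\Big(\Pi\prod_{j=1}^k\Theta(t_j,t_j',\omega_j)\Big)+\text{a negligible term}.
\]
\end{proposition}

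We postpone the proof. Choose $\psi\ge0$ on $\C$, with $\psi\ge1$ on the unit disc and with bounded Fourier transform supported in the unit disc. Bound the indicator of $\{|z|\le2^{-N}\}$ by $\psi(2^Nz)$, and use Fourier inversion and Proposition \ref{lnd}. For $t_0\le\dots\le t_k$ in $\mathcal T$ and $\Pi=\prod_jm(t_j)$, we obtain, up to a negligible term,
\begin{equation}\label{small}
\E\Big(\Pi\prod_{j=1}^k\one\{|F(t_j)-F(t_{j-1})|\le2^{-N}\}\Big)
\le C4^{-kN}\!\!\int\limits_{\max|\omega_j|\le2^N}\!\!\E\Big(\Pi\prod_{j=1}^k\Theta(t_{j-1},t_j,\omega_j)\Big)\,d\omega .
\end{equation}
The negligible term remains negligible after summation over the $t_j$. Also, by the definition of $V$,
\begin{equation}\label{onesum}
\sum_{t'\ge t}m(t')\,\Theta(t,t',\omega)\le V(\tau(\omega))+2\cdot4^{-N}\qquad\text{for every }t\in\mathcal T.
\end{equation}
By Lemma \ref{light}, when $|\omega|\le2^N$ the right-hand side has $L^r$ norm at most $C_r2^{3\delta N}|\omega|^{-p}$, for every $r$.

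Let
\[
\Sigma_N=\sum_{t_0\le\dots\le t_k}\ \prod_{j=0}^km(t_j)\prod_{j=1}^k\one\{|F(t_j)-F(t_{j-1})|\le2^{-N}\}.
\]
Sum \eqref{small} over $t_k,\dots,t_1$ in this order, using \eqref{onesum}. The remaining sum over $t_0$ is at most $\mu_L([0,1])$, which is bounded in $L^{q/p}$. By H\"older's inequality, and because $p<2$,
\[
\E\Sigma_N\le C\Big(4^{-N}2^{3\delta N}\int_{|\omega|\le2^N}|\omega|^{-p}\,d\omega\Big)^k\le C2^{-kN(p-3\delta)}.
\]
Hence almost surely $\Sigma_N\le2^{-kN(p-4\delta)}$ for large $N$. For any set $B\subset\C$ of diameter at most $2^{-N}$, we have $(\sum_{F(t)\in B}m(t))^{k+1}\le(k+1)!\,\Sigma_N$. Taking $k$ large, we conclude that almost surely, for all large $N$ and all such $B$,
\begin{equation}\label{occupation}
\sum_{t\in\mathcal T,\ F(t)\in B}m(t)\le2^{-N(p-5\delta)}.
\end{equation}

Call an interval an \emph{$n$-piece} if its $\mu$-mass lies between $2^{-pn}$ and $2^{1-pn}$, and put $N=\lfloor(1-2\delta)n\rfloor$. By \eqref{holder} and Lemma \ref{moments}(ii), almost surely for large $n$, every $n$-piece $P$ satisfies
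\begin{equation}\label{piece}
\operatorname{diam}F(P)\le2^{-(1-\delta)n}\qquad\text{and}\qquad\sum_{t\in\mathcal T\cap\operatorname{int}P}m(t)\ge2^{-pn-1}.
\end{equation}
Partition $[0,1]$ into $n$-pieces, and consider those whose images meet a given disc of radius $2^{-n}$. The union of their images has diameter at most $2^{-N}$. By \eqref{occupation} and \eqref{piece}, there are at most $2^{10\delta n}$ of them. We have proved:
\begin{quote}
Almost surely, for all large $n$, the preimage of every disc of radius $2^{-n}$ is covered by at most $2^{10\delta n}$ intervals of $\mu$-mass at most $2^{1-pn}$.
\end{quote}

Let $K\subset[0,1]$ and $s>\dim_HF(K)$. Cover $F(K)$ by arbitrarily small discs of radii $2^{-n_j}$ with $\sum_j2^{-sn_j}\le1$. Their preimages yield a cover of $K$ by intervals $P$ with $\sum\mu(P)^{(s+10\delta)/p}\le C$. Letting $\delta\to0$ along a sequence gives $p\dim_H^\mu K\le\dim_HF(K)$. The same argument with discs of equal radius applies to the box dimensions. The packing dimension follows, since it is the countable stabilization of the upper box dimension. Theorem \ref{uniform} is thus reduced to Proposition \ref{lnd}.

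\begin{proof}[Proof of Corollary \ref{kpz}]
With $a=p\alpha$, the right-hand side of \eqref{kpzreal} is $\zeta(p\xi)$. So for compact $K$, the result follows from \eqref{kpzreal} (see \cite{RV11} and \cite[Section 4]{RV14}) and Theorem \ref{uniform}. For Borel $K$, the lower bound follows by taking compact subsets of nearly the same dimension. The upper bound follows by covering, from the standard estimate $\E\,\mu(J)^s\le C|J|^{\zeta(ps)}$ for $0\le s\le1$.
\end{proof}

\subsection{Proof of Proposition \ref{lnd}}

We use the following lemma, which is proved in Section \ref{proofkey}. It holds in every dimension $d$.

\begin{lemma}\label{key}
Fix $\delta>0$ and $\Lambda\ge6$. Let $J\in\sD_n$, and let $f$ be a continuous function satisfying, for $x,y\in J$,
\begin{equation}\label{hypf}
|f(x)|\ge2^{-\delta N/4},\qquad\Big|\frac{f(x)}{f(y)}-1\Big|\le\frac1{10}\quad\text{whenever }|x-y|\le\sqrt d\,N^{-\Lambda}.
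\end{equation}
Let $\Phi$ be $\cF_n\vee\cO_J$-measurable, with $|\Phi|\le1$. Then
\[
\E\Big(\Phi\,\one\{|\omega|w(J)\ge2^{\delta N}\}\,e^{i\omega\cdot M(f\one_J)}\Big)
\]
is negligible, uniformly in $J$, $f$, $\Phi$ and $\omega\in\C$.
\end{lemma}

Our function $f$ is continuous and does not vanish on $[0,1]$, so \eqref{hypf} holds for large $N$. Write $G_j=G(t_j,t_j')$ and $\Theta_j=\Theta(t_j,t_j',\omega_j)$. We have
\[
1=\Theta_1\cdots\Theta_k+\sum_{j=1}^k\Theta_1\cdots\Theta_{j-1}(1-\Theta_j).
\]
The first term gives the main term of the proposition. We show that each of the others contributes a negligible amount.

Order the dyadic subintervals of $G_j$ of level at most $L$, first by level and then from left to right. Let $E_J$ be the event that $J$ is the first of them with $w(J)>\tau(\omega_j)$. Then $1-\Theta_j=\sum_J\one_{E_J}$. If $J$ has level $n$, then $E_J\in\cF_n$, and $|\omega_j|w(J)\ge2^{\delta N}$ on $E_J$.

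The following variables depend only on the field outside the interior of $J$: the product $\Pi$, the $\Theta_l$ with $l\ne j$, the increments $F(t_l')-F(t_l)$ with $l\neq j$, and $F(t_j')-F(t_j)-M(f\one_J)$. So the contribution of $E_J$ has the form treated in Lemma \ref{key}. There are at most $k2^{L+1}$ such contributions, and their sum is negligible. \qed

\subsection{Proof of Lemma \ref{key}}\label{proofkey}

\subsubsection{Local perturbations}\label{bumps}

Let $Q\in\sD_m$, and let $\ell\ge2$ be an integer. Let $Q^-$ be the set of points of $Q$ at distance at least $2^{-m-\ell}$ from $\partial Q$, and put $u_0=(m+\ell)\ln2$. Define the standard Gaussian variable
\[
Y_Q=|Q^-|^{-1/2}\,\mathcal W_1\big(Q^-\times[u_0,u_0+1]\big).
\]
For $j\ge m+\ell+2$ we have $\E(X^1_j(x)Y_Q)=\kappa_Qh_Q(x)$, where
\[
\kappa_Q=|Q^-|^{-1/2}\int\phi\ \int_{u_0}^{u_0+1}\chi(u)e^{-ud/2}\,du .
\]
The function $h_Q$ takes values in $[0,1]$ and is supported in the interior of $Q$. It equals $1$ at the points of $Q$ at distance at least $2^{1-m-\ell}$ from $\partial Q$. For fixed $\ell$, the constant $\kappa_Q$ is bounded away from $0$ and $\infty$, uniformly in $Q$.

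Define
\[
H_Q(u)=\sum_{l\ge0}\frac{(\gamma_1u)^l}{l!}\,M(fh_Q^l\one_Q).
\]
By Lemma \ref{moments}(i), almost surely $\sup_j|M_j(fh_Q^l\one_Q)|=O(l^2)$. Hence $H_Q$ is entire, and it is the locally uniform limit of $u\mapsto M_j(fe^{\gamma_1uh_Q}\one_Q)$.

Now let $\mathscr Q$ be a finite family of dyadic subcubes of $J\in\sD_n$ with disjoint interiors. Let $\cB$ be generated by $\mathcal W_2$ and by the part of $\mathcal W_1$ orthogonal to the $Y_Q$, $Q\in\mathscr Q$. The $Y_Q$ are independent of each other and of $\cB$, and $\cB$ contains $\cF_n\vee\cO_J$. On $Q$, the field $Z_j-\gamma_1\kappa_QY_Qh_Q$ is $\cB$-measurable for large $j$. Therefore the smooth function
\[
\Gamma_Q(y)=H_Q\big(\kappa_Q(y-Y_Q)\big),\qquad y\in\R,
\]
is $\cB$-measurable, and
\begin{equation}\label{split}
M(f\one_J)=M(f\one_{J\setminus\bigcup\mathscr Q})+\sum_{Q\in\mathscr Q}\Gamma_Q(Y_Q),
\end{equation}
where the first term is $\cB$-measurable. It follows that
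\begin{equation}\label{product}
\big|\E\big(e^{i\omega\cdot M(f\one_J)}\bigm|\cB\big)\big|=\prod_{Q\in\mathscr Q}|\varphi_Q(\omega)|,\qquad\varphi_Q(\omega)=\int_\R e^{i\omega\cdot\Gamma_Q(y)}\,\frac{e^{-y^2/2}}{\sqrt{2\pi}}\,dy .
\end{equation}

\subsubsection{Many cubes are good}

Put $n'=n+\lceil4\log_2N\rceil$ and $n''=n+\lceil\Lambda\log_2N\rceil$, and let $b$ be a large constant. Choose for $\mathscr Q$ a family of at least $N^4/2$ subcubes of $J$ of level $n''+b$, at mutual distance at least $2^{-n'}$. Let $x_Q$ be the center of $Q$, and put
\[
g=f\cE_{n''},\qquad\sigma_Q=|g(x_Q)|\,|Q|,\qquad z_Q=M(f\one_Q),\qquad U=4\pi/|\im\gamma_1| .
\]
Given constants $\eta,R>0$, call $Q$ \emph{good} if the following conditions hold:
\begin{itemize}
\item[(a)] $|g/g(x_Q)-1|\le1/2$ on $Q$;
\item[(b)] $|z_Q|\ge\sigma_Q/4$;
\item[(c)] $|H_Q'(u)-\gamma_1e^{\gamma_1u}z_Q|\le\eta\sigma_Q$ for $0\le u\le U$;
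\item[(d)] $|Y_Q|\le R$.
\end{itemize}
The constant $\eta$ will depend only on $\gamma_1$. We choose $b$, $\ell$ and $R$, in this order, so that cubes are good with probability bounded below.

Condition on $\cF_{n'}$, on the event $\sup_J|\nabla Z_{n'}|\le N2^{n'}$, which holds w.o.p.\ by \eqref{reg}. The oscillation of $Z_{n'}$ on $Q$ is then $O(1/N)$. The oscillation of $Z_{n''}-Z_{n'}$ on $Q$ has expectation at most $C2^{-b}$. With \eqref{hypf}, this shows that (a) has probability at least $1/2$ when $b$ is large. Fix such a $b$.

Next condition on $\cF_{n''}$, assuming (a). The mean of $z_Q$ is $\int_Qg$, whose modulus is at least $\sigma_Q/2$. Lemma \ref{moments}(i) gives $\|z_Q\|_q\le C\sigma_Q$. So (b) has probability at least some $\pi_0>0$ that does not depend on $\ell$. Furthermore
\[
H_Q'(u)-\gamma_1e^{\gamma_1u}z_Q=\gamma_1\sum_{l\ge0}\frac{(\gamma_1u)^l}{l!}\,M\big(f(h_Q^{l+1}-1)\one_Q\big),
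\]
and $h_Q=1$ outside a subset of $Q$ of measure at most $C2^{-\ell}|Q|$. By Lemma \ref{moments}(i), the supremum over $[0,U]$ of the modulus of this expression has $L^q$ norm at most $C2^{-\ell/q}\sigma_Q$. Choose $\ell$, and then $R$, so that each of (c) and (d) fails with probability at most $\pi_0/4$.

Thus, given $\cF_{n'}$, each cube is good with probability at least $\pi_0/4$. These events are conditionally independent, because they depend on disjoint parts of the remaining noise. Hence w.o.p.\ at least $N^3$ cubes are good. Finally, by \eqref{size}, \eqref{reg} (with $\delta/4$ in place of $\delta$) and \eqref{hypf}, w.o.p.
\begin{equation}\label{sigma}
\sigma_Q/4\ge2^{-\delta N}w(J)\qquad\text{for all }Q\in\mathscr Q .
\end{equation}

\subsubsection{Conclusion}

We claim that there is $c>0$ such that
\begin{equation}\label{cramer}
|\varphi_Q(\omega)|\le1-c\qquad\text{whenever $Q$ is good and }|\omega||z_Q|\ge1 .
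\end{equation}
As $u$ runs over $[0,U]$, the argument of $\bar\omega\gamma_1e^{\gamma_1u}z_Q$ makes two full turns at constant speed. So it lies within $\pi/3$ of $0$ on a subinterval of length $U/6$. On this subinterval, (b) and (c) give
\[
c|\omega||z_Q|\le\omega\cdot H_Q'(u)\le C|\omega||z_Q|,
\]
provided $\eta$ is small enough in terms of $\gamma_1$.

By (d), the corresponding values $y=Y_Q+u/\kappa_Q$ form an interval of length at least $c$ inside a fixed bounded set, where the Gaussian density is bounded below. Consider the image of the Gaussian law under $y\mapsto\omega\cdot\Gamma_Q(y)$. It dominates $c$ times the uniform law on an interval of length at least $c|\omega||z_Q|\ge c$. The characteristic function of such a uniform law, evaluated at $1$, has modulus bounded away from $1$. This proves \eqref{cramer}.

Suppose that $|\omega|w(J)\ge2^{\delta N}$ and that \eqref{sigma} holds. Then every good cube satisfies $|\omega||z_Q|\ge1$. So, outside an event of negligible probability, the product in \eqref{product} is at most $(1-c)^{N^3}$ on $\{|\omega|w(J)\ge2^{\delta N}\}$. Since $\Phi$ and $w(J)$ are $\cB$-measurable, Lemma \ref{key} follows. This completes the proof of Theorem \ref{uniform}. \qed

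\section{Proof of Theorem \ref{multiple}}

We keep the notation of Section 2. Let $I_1,\dots,I_k$ be disjoint closed subintervals of $[0,1]$ with dyadic endpoints, listed from left to right. For a fixed large $n_0$, the variables $\mu_L(I_j)$ are independent given $\cF_{n_0}$. By Lemma \ref{moments}(i),
\begin{equation}\label{prodmass}
\prod_{j=1}^k\mu_L(I_j)\quad\text{is bounded in }L^{q/p}.
\end{equation}

\subsection{Upper bound estimate}

Fix a dyadic interval $J_j$ strictly between $I_j$ and $I_{j+1}$, and let
\[
\Sigma_N'=\sum_{t_j\in\mathcal T\cap\operatorname{int}I_j}\ \prod_{j=1}^km(t_j)\prod_{j=1}^{k-1}\one\{|F(t_{j+1})-F(t_j)|\le2^{-N}\}.
\]
For large $N$, $\Theta(t_j,t_{j+1},\omega)$ vanishes unless $|\omega|\le2^{\delta N}/w(J_j)$. The variables $1/w(J_j)$ have all moments. By \eqref{small} and \eqref{prodmass},
\[
\E\Sigma_N'\le C\big(4^{-N}4^{\delta N}\big)^{k-1}\,\E\Big(\prod_{j\le k}\mu_L(I_j)\prod_{j<k}w(J_j)^{-2}\Big)+\text{a negligible term}\le C2^{-2(k-1)(1-\delta)N}.
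\]

Partition each $I_j$ into $n$-pieces, and take $N=\lfloor(1-2\delta)n\rfloor$. Count the $k$-tuples of pieces, one from each $I_j$, whose images have a common point. By \eqref{piece}, their number is at most $2^{k(pn+1)}\Sigma'_N$. By the Borel--Cantelli lemma, almost surely this is at most $2^{(s_k+C\delta)n}$ for large $n$, where $C$ depends only on $k$.

Hence $\bigcap_jF(I_j)$ is covered by at most $2^{(s_k+C\delta)n}$ sets of diameter at most $2^{-(1-\delta)n}$. It is therefore empty if $s_k<0$, and it has dimension at most $s_k$ otherwise. The set $\mathcal M_k$ is a countable union of such intersections. This proves (i) and the upper bound in (ii).

\subsection{Lower bound estimate}\label{multlower}

Let $0<s<s_k$. Let $I_1,G_1,I_2,\dots,G_{k-1},I_k$ be consecutive dyadic intervals of the same level, and let $a_j$ be the left endpoint of $I_j$. Let $\nu_j$ be the image of $\mu|_{I_j}$ under $F-F(a_j)$. It is carried by the arc $A_j=F(I_j)-F(a_j)$, and it depends only on the field on $I_j$. We first show that many translates of these arcs have a large intersection. We then show that the increments over the gaps $G_j$ can realize such a translation.

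\subsubsection{An energy estimate}

We claim that almost surely
\begin{equation}\label{energy}
\mathcal I=\int_{\C^k}|\omega_1+\dots+\omega_k|^{s-2}\prod_{j=1}^k|\widehat\nu_j(\omega_j)|^2\,d\omega<\infty .
\end{equation}
The integral over any bounded set is finite, so we consider the shells $\Omega_N=\{2^{N-1}<\max_j|\omega_j|\le2^N\}$. Put
\[
\widehat\nu_{j,N}(\omega)=\sum_{t\in\mathcal T,\ [t,t+2^{-L}]\subset I_j}m(t)\,e^{-i\omega\cdot(F(t)-F(a_j))}.
\]
Choose $A_1$ large, and then $A$ much larger. By Lemma \ref{moments}(ii), for large $N$, $F$ oscillates by at most $C2^{-c_0A_1N}$ on each interval of level $A_1N$. The masses given to such an interval by $\mu$ and by $\mu_L$ differ by at most $2\cdot2^{-c_0AN}$. Consequently, almost surely for large $N$,
\[
|\widehat\nu_j(\omega)-\widehat\nu_{j,N}(\omega)|\le2^{-(2k+1)N}\qquad\text{for }|\omega|\le2^N .
\]
Replacing $\widehat\nu_j$ by $\widehat\nu_{j,N}$ on $\Omega_N$ thus changes the integral by a summable amount.

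Expand each $|\widehat\nu_{j,N}(\omega_j)|^2$ as a sum over pairs of points of $I_j$, and apply Proposition \ref{lnd}. By \eqref{onesum}, \eqref{prodmass} and H\"older's inequality,
\[
\E\prod_j|\widehat\nu_{j,N}(\omega_j)|^2\le C2^{3k\delta N}\prod_j|\omega_j|^{-p}\qquad\text{on }\Omega_N .
\]
On the part of $\Omega_N$ where $|\omega_l|>2^{N-1}$, use the other $\omega_j$ and the sum $\omega_1+\dots+\omega_k$ as coordinates. Since $p<2$ and $s>0$, this gives
\[
\int_{\Omega_N}|\omega_1+\dots+\omega_k|^{s-2}\prod_j|\omega_j|^{-p}\,d\omega\le C2^{N(s-p+(k-1)(2-p))}=C2^{-N(s_k-s)}.
\]
Taking $3k\delta<s_k-s$ and summing over $N$ proves \eqref{energy}.

\subsubsection{Translates of the arcs}

Let $\nu=\nu_1\otimes\dots\otimes\nu_k$ and $\pi(x)=(x_2-x_1,\dots,x_k-x_1)$. For $\omega\in\C$, the measure $\pi_*(e^{-i\omega\cdot x_1}\nu)$ has Fourier transform
\[
(\omega_2,\dots,\omega_k)\mapsto\widehat\nu_1(\omega-\omega_2-\dots-\omega_k)\prod_{j\ge2}\widehat\nu_j(\omega_j).
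\]
By \eqref{energy}, this measure has an $L^2$ density for almost every $\omega$. It converges to $\pi_*\nu$ in total variation as $\omega\to0$, so $\pi_*\nu$ is absolutely continuous.

Disintegrate $\nu$ over $\pi$ with respect to Lebesgue measure, and let $\rho_y$ be the first marginal of the slice above $y=(y_2,\dots,y_k)$. It is carried by the compact set
\[
K_y=A_1\cap\bigcap_{j\ge2}(A_j-y_j).
\]
The density of $\pi_*(e^{-i\omega\cdot x_1}\nu)$ is $y\mapsto\widehat\rho_y(\omega)$. Plancherel's theorem gives
\[
\iint|\widehat\rho_y(\omega)|^2|\omega|^{s-2}\,d\omega\,dy=C\,\mathcal I<\infty .
\]
So $\rho_y$ has finite $s$-energy for almost every $y$. Since $\nu\ne0$, we have $\rho_y\ne0$ on a set of positive measure. Therefore, almost surely, the set $\{y:\dim_HK_y\ge s\}$ has positive Lebesgue measure.

The set $\bigcap_jF(I_j)\subset\mathcal M_k$ is a translate of $K_y$ for $y_j=F(a_1)-F(a_j)$. Put $\Delta_j=M(f\one_{G_j})$. Then $y$ is an invertible affine function of $\Delta=(\Delta_1,\dots,\Delta_{k-1})$, with coefficients that depend only on the field on $\bigcup_jI_j$. So there is a random set $T\subset\C^{k-1}$, determined by that field and almost surely of positive measure, such that $\Delta\in T$ implies $\dim_H\mathcal M_k\ge s$.

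The following lemma is proved in Section \ref{proofsupport}.

\begin{lemma}\label{support}
Let $J\subset[0,1]$ be a dyadic interval, and let $T\subset\C$ be a random set whose indicator is measurable for $\cO_J\otimes\mathrm{Borel}(\C)$. If $\Pp(M(f\one_J)\in T)=0$, then almost surely $T$ has Lebesgue measure zero.
\end{lemma}

Suppose that $\Pp(\Delta\in T)=0$. Apply the lemma with $J=G_{k-1}$ to the section of $T$ at $(\Delta_1,\dots,\Delta_{k-2})$. This section is almost surely null. Hence $(\Delta_1,\dots,\Delta_{k-2})$ almost surely avoids the set of points at which the section is not null. That set has positive measure by Fubini's theorem. Repeating the argument with $G_{k-2},\dots,G_1$ leads to a contradiction. This proves (ii).

\subsubsection{The $\star$-scale invariant case}

Let $\lambda=\infty$ and $f\equiv1$ on $[0,1]$. The event $E=\{\dim_H\mathcal M_k\ge s\}$ has positive probability, and we show that it has probability one. For $x\in[0,1]$,
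\[
\cE_{n+j}(2^{-n}x)=\cE_n(0)\,e^{\gamma_1h_1(x)+\gamma_2h_2(x)}\,\cE'_j(x),\qquad h_l(x)=X^l_n(2^{-n}x)-X^l_n(0),
\]
where $(\cE'_j)$ is a copy of $(\cE_j)$ independent of $\cF_n$. The functions $h_l$ extend to elements of $H^1(\R)$ whose norms are tight in $n$.

The field $X^l_j$ has spectral density $S_j(\omega)=\int_{2^{-j}}^1|\widehat\phi(r\omega)|^2\,dr$, and $S_\infty(\omega)\ge c/(1+|\omega|)$. So each $h\in H^1(\R)$ is produced by a shift of the white noise of $L^2$ norm at most $C\|h\|_{H^1}$. This shift changes $X_j^l$ by the function with Fourier transform $\widehat hS_j/S_\infty$, which converges uniformly to $h$. By Lemma \ref{moments}(i), the shifts corresponding to $h_1,h_2$ multiply the chaos by $e^{\gamma_1h_1+\gamma_2h_2}$.

Thus, given $\cF_n$, the restriction of $F$ to $[0,2^{-n}]$ is, up to scaling and rotation, the curve built from a shifted noise. Its multiple points are multiple points of $F$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
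\[
\Pp(E\mid\cF_n)\ge\Pp(E)^2\exp\big(-C\|h_1\|_{H^1}^2-C\|h_2\|_{H^1}^2\big).
\]
So $1/\Pp(E\mid\cF_n)$ is tight. Since $\Pp(E\mid\cF_n)\to\one_E$ almost surely, we get $\Pp(E)=1$. Letting $s\uparrow s_k$ proves (iii).

\subsection{Proof of Lemma \ref{support}}\label{proofsupport}

Suppose that, for some $R,\eta>0$, the set $T\cap B(0,R)$ has positive measure with probability at least $2\eta$. Let $\mathscr Q$ consist of all subintervals of $J$ of level $m$. We use the construction of Section \ref{bumps}, and write $z_Q=M(f\one_Q)$ and $U=4\pi/|\im\gamma_1|$.

As $m\to\infty$, we have $\max_Q|z_Q|\to0$ by continuity of $F$. We also have $\sum_Q|z_Q|\to\infty$, because $F(J)$ has dimension $p>1$ by Theorem \ref{uniform}. For fixed $m$, Lemma \ref{moments}(i) shows that
\begin{equation}\label{err}
\sum_{Q\in\mathscr Q}\ \sup_{|u|\le U+1}|H_Q(u)-e^{\gamma_1u}z_Q|\to0\quad\text{in probability as }\ell\to\infty .
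\end{equation}

Let $\varrho=e^{2\pi i/3}$. For each $Q$, and any prescribed direction, there is $u_Q\in[0,U]$ such that $e^{\gamma_1u_Q}z_Q$ points in that direction. Its modulus is comparable to $|z_Q|$. Distribute the intervals $Q$ among three groups, with directions $1,\varrho,\varrho^2$, always adding the next vector to the group whose sum is shortest. The three sums then have lengths $r+O(\max_Q|z_Q|)$, for some $r\ge c\sum_Q|z_Q|$.

Now add $a$ to the $u_Q$ of the first group and $a'$ to those of the second, where $|a|,|a'|\le1$. By \eqref{err}, if $m$ and then $\ell$ are large, then with probability at least $1-\eta$ the number $r$ is as large as we wish and
\[
\sum_QH_Q(u_Q)=r\big(e^{\gamma_1a}+\varrho e^{\gamma_1a'}+\varrho^2\big)+O(1),
\]
uniformly in $(a,a')$. The function in parentheses vanishes at $(0,0)$. Its partial derivatives there, $\gamma_1$ and $\varrho\gamma_1$, are linearly independent over $\R$. By Brouwer's theorem, the values of the left-hand side cover a disc $B(0,cr)$, which contains $B(0,R)$.

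Hence, with probability at least $1-\eta$, the image of the smooth $\cB$-measurable map
\[
\Psi:(y_Q)\in\R^{\mathscr Q}\mapsto\sum_Q\Gamma_Q(y_Q)
\]
contains $B(0,R)$. With probability at least $\eta$, the set $T\cap B(0,R)$ also has positive measure. By Sard's theorem it then has a density point in $B(0,R)$ that is a regular value of $\Psi$. Near a preimage of that point $\Psi$ is a submersion, so $\Psi^{-1}(T)$ has positive Lebesgue measure. By \eqref{split}, $\Pp(M(f\one_J)\in T\mid\cB)>0$ on this event. This contradicts the hypothesis. \qed

\section{Proof of Theorem \ref{density}}

Let $d\ge1$, and recall that $f=f_0e^\Xi$. Fix a dyadic cube $J$ on which $f_0$ does not vanish. Take $\delta=1$ and $\Lambda>\max(6,1/\theta)$.

The H\"older norm of $\Xi$ on $J$ has Gaussian tails, so w.o.p.\ it is at most $N/10$. On this event $f$ satisfies \eqref{hypf} for large $N$. Also, w.o.p.\ $w(J)\ge2^{-N}$. Apply Lemma \ref{key} conditionally on $\Xi$, with
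\[
\Phi=\exp\big(i\omega\cdot M(f\one_{\R^d\setminus J})\big).
\]
We find that
\[
\sup_{|\omega|\ge4^N}\big|\E\,e^{i\omega\cdot M(f)}\big|
\]
is negligible. The characteristic function of $M(f)$ therefore decays faster than every power of $|\omega|$, and the theorem follows by Fourier inversion. \qed

\end{document}
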